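\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\LTS}{\mathbf{LTS}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\der}{\mathfrak{Der}}
\newcommand{\Hgr}{H^2_{\mathrm{gr}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kr}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lm]{Remark}

\begin{document}
\title[A short proof of Smirnov's theorem]{A short proof of Smirnov's theorem\\ on Lie triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smirnov's equivalence between Lie triple systems and the $\Z_2$-graded Lie algebras that are generated by their odd part and have no second graded cohomology with trivial even coefficients. The proof identifies graded cocycles with linear maps on the universal imbedding, and it is valid over every commutative ring. The companion theorem on symmetric spaces is deduced as well.
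\end{abstract}

\maketitle

\section{Preliminaries.}
The purpose of this note is to simplify the proof of a theorem that locates the category of Lie triple systems inside the category of graded Lie algebras.

Lie triple systems are the infinitesimal counterparts of symmetric spaces~\cite{L}. Algebraically, they are the odd components of $\Z_2$-graded Lie algebras. N.\,Jacobson~\cite{J} showed that every system $T$ arises in this way, and that among the algebras with odd component $T$ there is a universal one, $\A(T)$. O.\,N.\,Smirnov~\cite{S} found an intrinsic description of the algebras $\A(T)$. His main theorem is the following statement for a field $k$. (We quote~\cite{S} from its arXiv version throughout and have not compared it with the journal version.)

\begin{theorema}
Let $k$ be a commutative ring. Let $\CC$ be the category whose morphisms are graded homomorphisms and whose objects are the $\Z_2$-graded Lie algebras $L=L_0\oplus L_1$ over $k$ with the following properties:
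\begin{itemize}
\item[(i)] $L_1$ generates $L$;
\item[(ii)] $\Hgr(L,M)=0$ whenever $M=M_0$ is a trivial $L$-module.
\end{itemize}
Then $T\mapsto\A(T)$ and $L\mapsto L_1$ are mutually quasi-inverse equivalences between the category of Lie triple systems over $k$ and $\CC$.
\end{theorema}

The proof in~\cite{S} starts from an explicit model of $\A(T)$, built on a quotient of $T\wedge T$, and then has three stages. First, $\A(T)$ is shown to be a universal central $0$-extension of the standard imbedding (Theorem~4.2 and Corollary~4.4 there). Next, by composing extensions and pulling them back, the universal ones are recognized through a splitting property (Theorem~4.6 and Corollary~4.7). Finally, splitting is translated into cohomology by means of a linear section, which is where the field is needed (Theorem~4.9). We know of no other proof. Caveny and Smirnov~\cite{CS} obtain an analog for Jordan pairs over rings without $2$- and $3$-torsion, again through universal central $0$-extensions and a recognition theorem. The later papers~\cite{V} and~\cite{TS} apply the results of~\cite{S}.

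We need no explicit model, and we replace the three stages by one lemma. If $L_1$ generates $L$ and $p:\A(L_1)\to L$ is the canonical map, then the graded cocycles of $L$ are exactly the maps
\[
\omega(pu,pv)=f([u,v])
\]
with $f$ linear on $\A(L_1)$ and zero on the odd component. Such a cocycle is a coboundary precisely when $f$ kills $\Kr(p)$. Taking for $f$ the projection onto the even component, we see that (ii) means $\Kr(p)=0$, and Theorem~A follows.

The ingredients have known sources. Lemma~\ref{univ} is Jacobson's construction, and we prove it only for completeness. That a bracket descends modulo a central ideal is the classical ``central trick'', and our lemma is patterned on the relation between the cocycles of a perfect Lie algebra and its universal central extension; see~\cite[Sect.\,1]{K}, \cite{N}, and~\cite[Sect.\,7.9]{W}. The argument that an even kernel is central, and the standard algebra $L\oplus M$ attached to a cocycle, both occur in~\cite[proofs of Theorems~4.6 and~4.9]{S}. Our contribution is the direct passage from the universal property of $\A(T)$ to condition~(ii).

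Section~\ref{sn2} contains the definitions and Jacobson's construction. Theorem~A is proved in Section~\ref{sn3}. Apart from the existence of free Lie algebras, these two sections rely on no outside result. In Section~\ref{sn4} we deduce the second theorem of~\cite{S}.

\begin{theoremb}
Pointed connected simply connected symmetric spaces form a category equivalent to that of the Lie groups with involution $(G,\sigma)$ having the following properties:
\begin{itemize}
\item[(i)] $G$ is connected and simply connected;
\item[(ii)] the set $G_\sigma=\{g\sigma(g)^{-1}:g\in G\}$ generates $G$;
\item[(iii)] $H^2_{\mathrm{inv}}(G,\sigma)=0$.
\end{itemize}
\end{theoremb}

Unless we say otherwise, $k$ is an arbitrary commutative ring with $1$, and no assumption is made on torsion or dimension. ``Graded'' always means $\Z_2$-graded. All Lie algebras are ordinary ones, so that $[x,x]=0$ for every $x$.

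\section{Lie triple systems and graded Lie algebras}\label{sn2}
This section fixes the terminology. Nothing in it is new.

\subsection{Lie triple systems}
Let $T$ be a $k$-module with a trilinear product $[\ ,\ ,\ ]$, and put $D_{a,b}c=[a,b,c]$. The linear maps $X:T\to T$ satisfying
\begin{equation}\label{der}
X[a,b,c]=[Xa,b,c]+[a,Xb,c]+[a,b,Xc]
\end{equation}
are the \emph{derivations} of $T$. They form a Lie algebra $\der(T)$ under the commutator. One calls $T$ a \emph{Lie triple system} if every $D_{a,b}$ is a derivation and
\begin{equation}\label{lts}
[a,a,b]=0,\qquad [a,b,c]+[b,c,a]+[c,a,b]=0
\end{equation}
for all $a,b,c\in T$. These systems and the linear maps preserving their products form a category $\LTS$.

\subsection{$\Z_2$-gradings}
Let $L=L_0\oplus L_1$ be a graded Lie algebra, so that $[L_i,L_j]\subseteq L_{i+j}$. With the product $[a,b,c]=[[a,b],c]$ the module $L_1$ is a Lie triple system. Restriction to odd components is thus a functor $\R$ from graded Lie algebras to $\LTS$.

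By the Jacobi identity, $[L_1,L_1]\oplus L_1$ is an ideal of $L$. Hence $L_1$ generates $L$ if and only if $L_0=[L_1,L_1]$.

\subsection{The universal imbedding}

\begin{lm}[Jacobson]\label{univ}
Every Lie triple system $T$ is the odd component of a graded Lie algebra $\A(T)$, generated by $T$, with the following property: for any graded Lie algebra $K$, each homomorphism of triple systems $\alpha:T\to K_1$ has a unique extension to a graded homomorphism $\A(T)\to K$.
\end{lm}

\begin{proof}
Let $\A(T)$ be the Lie algebra with generators $e_a$, $a\in T$, and relations
\[
e_{\lambda a+b}=\lambda e_a+e_b,\qquad [[e_a,e_b],e_c]=e_{[a,b,c]}\qquad(\lambda\in k,\ a,b,c\in T).
\]
The free Lie algebra is graded by the parity of the length of a bracket, and the relations are odd, so $\A(T)$ inherits this grading. Its odd component is spanned by the left-normed brackets of odd length in the generators, and the second relation shortens each of these to a single generator. Thus $a\mapsto e_a$ is a homomorphism of $T$ onto $\A(T)_1$. Given $\alpha:T\to K_1$, the odd elements $\alpha(a)$ satisfy the relations, so $e_a\mapsto\alpha(a)$ defines a unique graded homomorphism $\A(T)\to K$.

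It remains to see that $a\mapsto e_a$ is injective, so that $a$ may be identified with $e_a$. By the property just proved, it suffices to exhibit one graded Lie algebra $K$ with $K_1=T$ as a triple system. Take $K=\der(T)\oplus T$ with
\[
[X+a,Y+b]=\bigl([X,Y]+D_{a,b}\bigr)+(Xb-Ya).
\]
This bracket is alternating, and $[[a,b],c]=[a,b,c]$. The Jacobi identity holds in $\der(T)$. For the triples $(X,Y,a)$, $(X,a,b)$, and $(a,b,c)$ it is, respectively, the definition of $[X,Y]$, identity~\eqref{der} in the form $[X,D_{a,b}]=D_{Xa,b}+D_{a,Xb}$, and the second identity in~\eqref{lts}.
\end{proof}

In particular, a homomorphism $T\to S$ extends uniquely to $\A(T)\to\A(S)$. This makes $\A$ a functor, and $\R\A$ is the identity of $\LTS$.

\subsection{Graded cocycles}
Let $L$ be a graded Lie algebra and $M$ a $k$-module, regarded as a trivial $L$-module with $M=M_0$. Call a linear map $\tau:L\to M$ \emph{even} if $\tau(L_1)=0$. A \emph{graded cocycle} is a bilinear map $\omega:L\times L\to M$ such that
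\begin{equation}\label{coc}
\begin{gathered}
\omega(x,x)=0,\qquad \omega(L_0,L_1)=0,\\
\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)=0
\end{gathered}
\end{equation}
for all $x,y,z\in L$. It is a \emph{coboundary} if $\omega(x,y)=\tau([x,y])$ for some even $\tau$. The group $\Hgr(L,M)$ consists of the graded cocycles modulo the coboundaries. This is the graded Chevalley--Eilenberg group of~\cite[Sect.\,4.3]{S}, written out for trivial even coefficients.

\section{The image of the functor $\A$}\label{sn3}
In this section we find all graded cocycles of an algebra generated by its odd component and read off Theorem~A.

\subsection{Cocycles as linear maps}\label{setup}
Let $L$ be a graded Lie algebra generated by $L_1$. Put $U=\A(L_1)$, let $p=p_L:U\to L$ be the graded homomorphism extending the identity of $L_1$, and let $N=\Kr(p)$.

The map $p$ is surjective because $L_1$ generates $L$. It is graded and injective on $U_1$, so $N\subseteq U_0$. Therefore $[N,U_1]\subseteq N\cap U_1=0$. Since $U_1$ generates $U$, the ideal $N$ is central.

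\begin{lm}\label{key}
For every $k$-module $M$, the formula
\begin{equation}\label{main}
\omega(pu,pv)=f([u,v])\qquad(u,v\in U)
\end{equation}
defines a linear bijection $f\mapsto\omega$ from the even maps $U\to M$ to the graded cocycles $L\times L\to M$. The cocycle $\omega$ is a coboundary if and only if $f(N)=0$.
\end{lm}

\begin{proof}
Let $f$ be even. Since $p$ is surjective with central kernel, \eqref{main} defines a bilinear map $\omega$. Conditions~\eqref{coc} follow on applying $f$ to $[u,u]=0$, to $[U_0,U_1]\subseteq U_1$, and to the Jacobi identity of $U$. Moreover, $\omega$ determines $f$, because $U_0=[U_1,U_1]$.

Conversely, let $\omega$ be a graded cocycle. Conditions~\eqref{coc} say that $K=L\oplus M$, with
\[
[(x,m),(y,n)]=([x,y],\omega(x,y)),\qquad K_0=L_0\oplus M,\qquad K_1=L_1\oplus 0,
\]
is a graded Lie algebra. The map $a\mapsto(a,0)$ from $L_1$ to $K_1$ preserves triple products, since $\omega([a,b],c)=0$ for odd $a,b,c$. By Lemma~\ref{univ} it extends to a homomorphism $U\to K$. The first coordinate of this extension is a homomorphism agreeing with $p$ on $U_1$, so it is $p$. The second coordinate is an even map $f$. As $u\mapsto(pu,f(u))$ preserves brackets, \eqref{main} holds.

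Finally, the coboundary of an even map $\tau:L\to M$ corresponds under~\eqref{main} to $f=\tau\circ p$. Since $p$ is surjective and $p(U_1)=L_1$, an even map $f$ has this form if and only if it vanishes on $N$.
\end{proof}

\subsection{Proof of Theorem A}
Let $L=\A(T)$. Then (i) holds and $p_L$ is the identity. So $N=0$, and by Lemma~\ref{key} every graded cocycle is a coboundary. Thus $\A$ takes values in $\CC$.

Now let $L$ be any object of $\CC$. Apply Lemma~\ref{key} to the $k$-module $M=U_0$, with trivial action, and to the projection $f:U_0\oplus U_1\to U_0$. By (ii) the corresponding cocycle is a coboundary, so $f(N)=0$. But $f$ is the identity on $N\subseteq U_0$. Hence $N=0$, and $p_L:\A\R L\to L$ is an isomorphism.

These isomorphisms are natural: for a morphism $\varphi:L\to L'$ of $\CC$, the homomorphisms $\varphi\circ p_L$ and $p_{L'}\circ\A\R\varphi$ agree on the generating set $L_1$. So $\A\R$ is isomorphic to the identity of $\CC$, while $\R\A$ is the identity of $\LTS$. \qed

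\subsection{The role of the base ring}
Over a field, Lemma~\ref{key} also gives a simple formula for the cohomology.

\begin{cor}\label{field}
Let $k$ be a field and let $L$ be generated by $L_1$. Then
\[
\Hgr(L,M)\simeq\Hom_k(\Kr(p_L),M).
\]
In particular, condition {\rm(ii)} of Theorem~A is equivalent to $\Hgr(L,k)=0$.
\end{cor}

\begin{proof}
By Lemma~\ref{key}, the rule $\omega\mapsto f|_N$ imbeds $\Hgr(L,M)$ into $\Hom_k(N,M)$. Over a field every linear map on $N$ extends to $U_0$, and hence to an even map on $U$.
\end{proof}

\begin{rem}
The usual cocycle of the extension $p$ has values in $N$ and is built from a linear section of $p$. Over a ring there may be no section. For example, if $k=\Z$ and $T=\Z^2$ has zero product, then $U=\A(T)$ is the Heisenberg algebra, and for $L=U/2U_0$ the even part of $p$ is $\Z\to\Z/2\Z$. The cocycle in our proof has values in the larger module $U_0$ and involves no choice. This is why Theorem~A needs no hypothesis on $k$.
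\end{rem}

\section{Symmetric spaces and Lie groups}\label{sn4}
We finish with Theorem~B. As in~\cite[Sect.\,5]{S}, it is obtained by transporting Theorem~A, for $k=\RR$, along two classical equivalences.
\begin{itemize}
\item[(a)] Passing to the tangent space at the base point is an equivalence from pointed connected simply connected symmetric spaces to finite-dimensional real Lie triple systems~\cite[Theorem~II.4.12]{L}.
\item[(b)] Passing to the Lie algebra is an equivalence from connected simply connected real Lie groups to finite-dimensional real Lie algebras (Lie's theorems).
\end{itemize}

An \emph{involution} of a Lie group $G$ is an automorphism $\sigma$ whose square is the identity, and morphisms of groups with involution are required to intertwine the involutions. The eigenspaces of $d\sigma$ for $1$ and $-1$ give a grading $\g=\g_0\oplus\g_1$ of the Lie algebra of $G$. Following~\cite{S}, we put $H^2_{\mathrm{inv}}(G,\sigma)=\Hgr(\g,\RR)$.

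The next statement is the simply connected case of~\cite[Lemma~5.1]{S}. Only this case is needed, and it has a quicker proof.

\begin{lm}\label{gen}
Let $(G,\sigma)$ be a connected simply connected Lie group with involution. Then $G_\sigma$ generates $G$ exactly when $\g_1$ generates $\g$.
\end{lm}

\begin{proof}
Let $\h$ be the ideal $[\g_1,\g_1]\oplus\g_1$, and let $H$ be the subgroup generated by $G_\sigma$.

By (b), the projection $\g\to\g/\h$ is the differential of a homomorphism $\pi$ defined on $G$. Since $d\sigma(x)-x\in\g_1$ for all $x\in\g$, the homomorphisms $\pi\circ\sigma$ and $\pi$ have the same differential, so they coincide. Thus $\pi$ is trivial on $G_\sigma$. If $H=G$, then $\pi$ is trivial and $\h=\g$.

Conversely, suppose that $\h=\g$, and let $S=\{x\in\g:\exp(\RR x)\subseteq H\}$. For $a\in\g_1$ we have $\exp(a)=\exp(a/2)\,\sigma(\exp(a/2))^{-1}\in G_\sigma$, so $\g_1\subseteq S$. The span of $S$ is stable under $\Ad(H)$, and hence, by differentiation, under $\ad(\g_1)$. It therefore contains $\h=\g$. Choose a basis $x_1,\dots,x_n$ of $\g$ inside $S$. The products $\exp(t_1x_1)\cdots\exp(t_nx_n)$ lie in $H$ and cover a neighborhood of the identity. As $G$ is connected, $H=G$.
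\end{proof}

\begin{proof}[Proof of Theorem B]
The algebra $\A(T)=[T,T]\oplus T$ is finite-dimensional if and only if $T$ is. So by (a), Theorem~A, and Corollary~\ref{field}, the symmetric spaces in question form a category equivalent to that of the finite-dimensional real graded Lie algebras $\g$ which are generated by $\g_1$ and satisfy $\Hgr(\g,\RR)=0$. A grading of a real Lie algebra is the same thing as an automorphism whose square is the identity. Hence, by (b) and Lemma~\ref{gen}, the latter category is equivalent to that of the pairs $(G,\sigma)$ satisfying (i)--(iii).
\end{proof}

\begin{thebibliography}{TS}

\bibitem[CS]{CS} D.\,M.\,Caveny and O.\,N.\,Smirnov, \emph{Categories of Jordan structures and graded Lie algebras}, arXiv:1106.2447.

\bibitem[J]{J} N.\,Jacobson, \emph{General representation theory of Jordan algebras}, Trans. Amer. Math. Soc. \textbf{70} (1951), 509--530.

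\bibitem[K]{K} W.\,L.\,J.\,van der Kallen, \emph{Infinitesimally Central Extensions of Chevalley Groups}, Lecture Notes in Math. \textbf{356}, Springer, 1973.

\bibitem[L]{L} O.\,Loos, \emph{Symmetric Spaces I: General Theory}, Benjamin, 1969.

\bibitem[N]{N} E.\,Neher, \emph{An introduction to universal central extensions of Lie superalgebras}, in: Groups, Rings, Lie and Hopf Algebras, Kluwer, 2003, 141--166.

\bibitem[S]{S} O.\,N.\,Smirnov, \emph{Imbedding of Lie triple systems into Lie algebras}, J. Algebra \textbf{341} (2011), 1--12; arXiv:0906.1170.

\bibitem[TS]{TS} W.\,Teng and R.\,Saha, \emph{Deformations and local geometry of Lie triple system morphisms}, arXiv:2611.09849.

\bibitem[V]{V} R.\,Vandermolen, \emph{Universal imbedding of a Hom-Lie triple system}, arXiv:1709.08714.

\bibitem[W]{W} C.\,A.\,Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

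\end{thebibliography}

\end{document}
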